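\documentclass[11pt,a4paper]{amsart}

\usepackage{hyperref}
\usepackage{amssymb}
\hypersetup{colorlinks=true, citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbS{\mathbb{S}}
\def\dd{\mathrm{d}}
\def\de{\delta}
\def\ep{\varepsilon}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title[No optimal space of observables for closed universes]
{Non-existence of an optimal space of classical observables for closed universes via chaotic vacuum solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


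\begin{abstract}
A space of observables for a gauge theory can be optimal only if it distinguishes inequivalent solutions. Spaces with this property are known for Maxwell $k$-forms and for linearized gravity. We prove that none exists for the full Einstein equations on $\bbR\times\bbS^3$ with a positive cosmological constant. Every neighbourhood of an explicit initial datum contains a continuum of inequivalent vacuum data on which all continuous observables agree, and no countable family of Borel observables separates the gauge classes in that neighbourhood. The spacetimes involved are globally hyperbolic, spatially compact, real analytic and geodesically complete. The obstruction is dynamical: we construct vacuum universes which bounce forever, the depths of the bounces following an arbitrarily prescribed binary sequence. The result persists in the presence of a Maxwell field.
\end{abstract}

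\maketitle

\section{Introduction}
The algebraic approach to field theory starts from a space of functionals on field configurations \cite{BFR19}, and for a gauge theory it is not obvious which space to take. Benini \cite{Ben16} proposed to call a space of gauge invariant functionals {\em optimal} if it meets two criteria:
\begin{description}
\item[Separability] Solutions which are not gauge equivalent are told apart by some observable.
\item[Non-redundancy] Different observables differ on some solution.
\end{description}
Using a Poincar\'e duality for causally restricted supports, he obtained optimal spaces for Maxwell $k$-forms on globally hyperbolic spacetimes with a finite good cover. For linearized gravity, separability was proved by Fewster and Hunt \cite{FH13} whenever the Cauchy surfaces are compact.

One would like to know whether these results survive in the non-linear theories, and above all in general relativity. Non-redundancy can always be enforced by restricting functionals to the solutions. There is no such remedy for separability, which for gravity is Bergmann's {\em problem of observables} \cite{Ber61}. Torre \cite{Tor93} showed that closed vacuum universes have no non-trivial observable given by a spatial integral of a local density. Khavkine \cite{Kha15} relaxed the notion of locality and obtained observables which separate a large class of metrics. Panagiotopoulos, Sparling and Christodoulou \cite{PSC23} proved that no Borel observable separates all vacuum metrics on $\bbR^4$. They encode a Bernoulli shift in the profile of a plane wave. Their spacetimes are not globally hyperbolic, and the profile is inserted by hand along a non-compact direction. They ask whether more restricted families are affected, among them maximal Cauchy developments and vacuum solutions with $\Lambda>0$.

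The most favourable setting is that of closed universes, namely globally hyperbolic spacetimes with compact Cauchy surfaces. It is the usual setting of canonical gravity, and it has no infinity at which information could be stored. For $\Lambda=0$ the quotient by diffeomorphisms is well behaved near solutions with a constant mean curvature slice \cite{IM82}, and Tipler's theorem \cite{Tip79} excludes recurrence for generic solutions. Dittrich, H\"ohn, Koslowski and Nelson \cite{DHKN15} argued that chaos should nevertheless obstruct the existence of observables, and they exhibited the effect in mechanical toy models. The Mixmaster oscillations do not provide an instance in gravity, since they take place on the way to a singularity and do not recur, cf.\ \cite{CS95}. Recurrent chaos has been reported, on heuristic and numerical grounds, for cosmologies with matter \cite{Pag84,OOST02}. We are not aware of a proof that it occurs in vacuum.

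In this paper we show that separability fails for closed vacuum universes in four dimensions, for every $\Lambda>0$. Let $d_\ast$ be the time-symmetric initial datum given by the Berger sphere whose Hopf fibres are stretched by the factor $\sqrt3$. We prove in Theorem \ref{thmMain} that every neighbourhood of $d_\ast$ carries a probability measure for which each gauge class is a null set, while each Borel observable is almost surely constant. Each continuous observable is constant on the whole support of this measure. Thus there is no optimal space of observables, even if one gives up locality and differentiability and asks only for observables defined near $d_\ast$. Since the linear observables do separate the linearized solutions at $d_\ast$, the failure is non-perturbative.

The main work is the construction of chaotic vacuum solutions. The development of $d_\ast$ is a Taub--NUT--de Sitter spacetime whose Hopf fibres shrink to zero length in both time directions. We show that a small homogeneous gravitational wave turns this collapse into a bounce, after which the same history starts again. The amplitude of the wave determines the depth of the bounce. The depth determines, very sensitively, the phase of the wave, and the phase determines the amplitude at the next bounce. As a result, the depths of successive bounces can be prescribed almost at will.

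The interplay between a fast rotation and a non-trivial scattering matrix is known from Hamiltonian systems with a loop to a saddle-centre \cite{Ler91,MHO92,GR94}, and we borrow this idea. Those theorems do not apply here, because the loop passes through degenerate metrics at which the frequency of the wave is infinite. Our fixed point argument in a space of sequences is in the spirit of \cite{AA90}. The last step, from a shift to the absence of observables, is an ergodicity argument of the kind used in \cite{PSC23}. We stress that our solutions are spatially homogeneous. They rule out separability on every open set containing $d_\ast$, but we make no claim about generic data.

The paper is organized as follows. Section \ref{secPhase} fixes the notions of phase space and observable. In Section \ref{secBianchi} we write the Einstein equations for Bianchi type IX in variables adapted to the problem. Section \ref{secBounce} describes the passage through one bounce, and Section \ref{secScattering} the scattering of the wave between two bounces. In Section \ref{secChains} we construct universes with a prescribed sequence of bounces. Section \ref{secObservables} draws the consequences for observables, first in vacuum and then with a Maxwell field.

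\section{Closed universes and their observables}\label{secPhase}
In this section we fix the setting. Our general reference for the Cauchy problem is \cite{Rin09}. A constant rescaling of the metric changes $\Lambda$ by a positive factor, so from now on $\Lambda=1$ and the vacuum equation reads $\mathrm{Ric}(g)=g$.

The {\em phase space} $\cP$ is the set of smooth solutions $d=(h,k)$ of the vacuum constraint equations on $\bbS^3$, with the $\mathrm{C}^\infty$ topology. Each $d\in\cP$ has a maximal globally hyperbolic development, unique up to isometry \cite{CBG69}. Two data are {\em gauge equivalent} if their developments are isometric. In particular, so are the data induced on two Cauchy surfaces of one vacuum spacetime.

\begin{definition}
An {\em observable} on a subset $\cU\subseteq\cP$ is a function $\cO:\cU\to\bbR$ which takes equal values on gauge equivalent elements of $\cU$. A family of observables is {\em separating} on $\cU$ if any two inequivalent elements of $\cU$ are distinguished by one of its members.
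\end{definition}

Some restriction is needed to make the question meaningful, since the indicator functions of the gauge classes form a separating family. We consider two very weak ones: arbitrary families of continuous observables, and countable families of Borel observables. The second case includes a single invariant Borel map with values in any Polish space, which is the notion used in \cite{PSC23}.

We identify $\bbS^3$ with $\mathrm{SU}(2)$ and fix left-invariant $1$-forms $\sigma_1,\sigma_2,\sigma_3$ with $\dd\sigma_1=-\sigma_2\wedge\sigma_3$ and cyclically. The datum mentioned in the introduction is
\begin{equation}\label{eqDstar}
d_\ast=\Big(\tfrac14\big(3\sigma_1^2+\sigma_2^2+\sigma_3^2\big),\,0\Big)\,.
\end{equation}

\section{Bianchi IX spacetimes}\label{secBianchi}
This section introduces the differential equations we study and the explicit solutions we perturb. We consider metrics on $\bbR\times\bbS^3$ of the form
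\begin{equation}\label{eqMetric}
g=-\dd t^2+a_1(t)^2\sigma_1^2+a_2(t)^2\sigma_2^2+a_3(t)^2\sigma_3^2\,.
\end{equation}
They are globally hyperbolic, and the slices of constant $t$ are Cauchy surfaces. Two general facts will be needed at the end.

\begin{lemma}\label{lemGeneral}
Let $a_1,a_2,a_3:\bbR\to(0,\infty)$ be real analytic.
\begin{enumerate}
\item[a.] If the $a_i$ are bounded away from zero, then $g$ is geodesically complete.
\item[b.] Up to translations of $t$, only countably many real analytic triples define a metric isometric to $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a geodesic $c$ put $\pi_i=a_i^2\sigma_i(\dot c)$. The sum $\sum_i\pi_i^2$ is constant, being the sum of the squares of the charges of the three Killing fields which generate left translations. Hence $\sigma_i(\dot c)$ and $\dd t(\dot c)^2=\sum_i\pi_i^2/a_i^2-g(\dot c,\dot c)$ are bounded. This proves a.

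An isometry between $g$ and another metric of the form \eqref{eqMetric} transports the left translations of the latter to a homomorphism from $\mathfrak{su}(2)$ to the finite dimensional Lie algebra of the isometry group of $g$. By Whitehead's lemma such homomorphisms are rigid: each conjugacy class is open in the space of all of them \cite{NR67}. So there are countably many conjugacy classes. The homomorphism determines the slices, which are its orbits, and therefore $t$ up to sign and translation. It also determines the unordered triple $a_i(t)^2$, as the eigenvalues of the Gram matrix of the three Killing fields. By analyticity the ordered triple is determined up to one permutation. This proves b.
\end{proof}

Put $V=a_1a_2a_3$ and $H_i=\dot a_i/a_i$. The principal Ricci curvatures of a slice are $r_1=\big(a_1^4-(a_2^2-a_3^2)^2\big)/(2V^2)$ and its cyclic permutations \cite{Mil76}. The vacuum equation is equivalent to
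\begin{equation}\label{eqEinstein}
\frac1V\frac{\dd}{\dd t}(VH_i)+r_i=1\,,\qquad \sum_{i<l}H_iH_l+\frac12\sum_ir_i=1\,.
\end{equation}
We introduce new unknowns $b>0$, $\Delta>0$, $w$ and a new time $s$ by
\begin{equation*}
a_1=\sqrt\Delta/b\,,\qquad a_2=b\,e^{w}\,,\qquad a_3=b\,e^{-w}\,,\qquad \dd s=a_1\dd t\,.
\end{equation*}
The function $w$ is the gravitational wave. A prime denotes $\dd/\dd s$, and we set
\begin{equation*}
p=\Delta w'\,,\qquad E=p^2+b^4\sinh^22w\,.
\end{equation*}
One has $V\,\dd/\dd t=\Delta\,\dd/\dd s$ and
\begin{gather*}
r_1=\frac{a_1^2}{2b^4}-\frac{2\sinh^22w}{a_1^2}\,,\qquad
r_2+r_3=\frac{2\cosh2w}{b^2}-\frac{a_1^2}{b^4}\,,\\
r_2-r_3=\frac{2\sinh4w}{a_1^2}-\frac{2\sinh2w}{b^2}\,.
\end{gather*}
Take the average of the evolution equations in \eqref{eqEinstein} for $i=2,3$. Subtracting the constraint from it gives the first equation below, and adding the equation for $i=1$ to it gives the second. The third is the difference of the equations for $i=2,3$:
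\begin{subequations}\label{eqSystem}
\begin{align}
b''&=\frac1{4b^3}-\frac{bE}{\Delta^2}\,,\label{eqb}\\
\Delta''&=4b^2-2\cosh2w+\frac{4b^4\sinh^22w}{\Delta}\,,\label{eqDelta}\\
p'&=\sinh2w-\frac{b^4\sinh4w}{\Delta}\,.\label{eqw}
\end{align}
\end{subequations}
The constraint becomes $\cH=0$, where
\begin{equation*}
\cH=\frac{\Delta'b'}{b}-\frac{\Delta b'^2}{b^2}-\frac{\Delta}{4b^4}+\cosh2w-b^2-\frac E\Delta\,.
\end{equation*}
Differentiation shows that $\cH'=-2\cH b'/b$ along every solution of \eqref{eqSystem}. Hence the condition
\begin{equation}\label{eqConstraint}
b^2\cH=Q^2
\end{equation}
is preserved, for any constant $Q\geq0$. Vacuum spacetimes correspond to $Q=0$. We carry a small $Q$ along at no cost, and we interpret it in Section \ref{secMaxwell} as the strength of a Maxwell field.

It is convenient to describe the wave by the complex variable
\begin{equation*}
Z=p/b+2ibw\,.
\end{equation*}
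Equations \eqref{eqSystem} and \eqref{eqConstraint} are invariant under time reversal, which changes the signs of $b'$ and $\Delta'$ and maps $Z$ to $RZ=-\overline Z$.

For $w=0$ the system is explicitly solvable and gives the Taub--NUT--de Sitter family \cite{GP09}. We need the members for which $\Delta$ has a double zero at $s=0$. For $\mu\in\bbR$ and $\nu=\mu^2+1/4$ they are
\begin{equation*}
b_\mu^2=1+2\mu s+\nu s^2\,,\qquad \Delta_\mu=s^2+\tfrac43\mu s^3+\tfrac13\nu s^4\,.
\end{equation*}
Note that $b_\mu(0)=1$ and $b_\mu'(0)=\mu$. The derivative $b_\mu'$ vanishes at $s_\mu=-\mu/\nu$, where
\begin{equation*}
b_\mu=\beta(\mu)=\frac1{2\sqrt\nu}\,,\qquad \Delta_\mu'=\gamma(\mu)=\frac{\mu(4\mu^2-3)}{6\nu^2}\,.
\end{equation*}
The value $\mu_\ast=-\sqrt3/2$ is special. For it
\begin{equation}\label{eqTaub}
b_{\mu_\ast}^2=\big(s-\tfrac{\sqrt3}{2}\big)^2+\tfrac14\,,\qquad \Delta_{\mu_\ast}=s^2\big(1-\tfrac{s}{\sqrt3}\big)^2\,,
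\end{equation}
so $\Delta$ has a second double zero at $s=\sqrt3$. This solution is symmetric about $s_\ast=\sqrt3/2$, where it induces the datum $d_\ast$. Since $\gamma(\mu_\ast)=0$, $\beta'(\mu_\ast)=\sqrt3/4$ and $\gamma'(\mu_\ast)=1$, the map
\begin{equation}\label{eqG}
G(\mu^+,\mu^-)=\big(\beta(\mu^+)-\beta(\mu^-),\ \gamma(\mu^+)+\gamma(\mu^-)\big)
\end{equation}
is a local diffeomorphism at $(\mu_\ast,\mu_\ast)$ and vanishes there.

Let $J=[\mu_\ast-\eta,\mu_\ast+\eta]$ with $0<\eta\leq1/10$. By \eqref{eqTaub} we can take $\eta$ so small that $G$ is a diffeomorphism of $J\times J$ onto its image and that, for all $\mu\in J$, we have $3/4<s_\mu<19/20$ and
\begin{equation}\label{eqBounds}
\tfrac25\leq b_\mu\leq1\,,\quad|b_\mu'|\leq\tfrac32\,,\quad\Delta_\mu\geq\tfrac16s^2\ \text{ on }[0,1]\,,\qquad
\Delta_\mu'\geq\tfrac12s\ \text{ on }[0,\tfrac12]\,.
\end{equation}
We will decrease $\eta$ once more in Section \ref{secChains}.

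\section{The passage through a bounce}\label{secBounce}
In this section we follow a solution from a small minimum $\de^2$ of $\Delta$ to a minimum of $b$. If the wave has amplitude of order $\de^{3/2}$, the last term in \eqref{eqb} acts as an instantaneous kick of order one, while the other non-linear effects of the wave are negligible.

\begin{definition}
A {\em bounce} is a quadruple $y=(\de,\mu^+,\mu^-,\varphi)$ with $\de>0$ small, $\mu^\pm\in J$ and $\varphi\in\bbR/2\pi\bbZ$. We put $j=-2(\mu^++\mu^-)/\pi>0$. The {\em solution of} $y$ is the solution of \eqref{eqSystem} which satisfies, at $s=0$,
\begin{equation*}
\Delta=\de^2\,,\qquad\Delta'=0\,,\qquad b'=\tfrac12(\mu^+-\mu^-)\,,\qquad Z=\sqrt{j\de^3}\,e^{i\varphi}\,,
\end{equation*}
and for which $b(0)$ is the root of \eqref{eqConstraint} close to $1$.
\end{definition}

Throughout, $\ep=\de+Q^2$ is small, and all estimates are uniform in $\mu^\pm$ and $\varphi$. At $s=0$ one has $\cH=1-b^2+O(\de)$, also after differentiation in $b$. So the root is unique, depends continuously on $y$, and equals $1+O(\ep)$. The time reverse of the solution of $y$ is the solution of
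\begin{equation*}
\bar y=(\de,\mu^-,\mu^+,\pi-\varphi)\,.
\end{equation*}
It is therefore enough to study positive $s$.

\begin{lemma}\label{lemBackground}
For small $\ep$ the solution of $y$ exists on $[0,1]$. With $\mu=\mu^+$ and $\kappa(s)=j\int_{s/\de}^\infty(1+u^2)^{-2}\dd u$ it satisfies there $|Z|=O(\de^{3/2})$ and
\begin{align*}
b&=b_\mu+O(\ep)\,,& b'&=b_\mu'+\kappa+O(\ep)\,,\\
\Delta&=\de^2+\Delta_\mu+O(\ep s^2)\,,&\Delta'&=\Delta_\mu'+O(\ep s)\,.
\end{align*}
\end{lemma}

\begin{proof}
Let $[0,s_1]\subseteq[0,1]$ be the largest interval on which the solution exists and
\begin{equation}\label{eqBootstrap}
\tfrac13\leq b\leq2\,,\qquad|b'|\leq3\,,\qquad\Delta\geq\tfrac1{10}(\de^2+s^2)\,,\qquad|Z|\leq\de\,.
\end{equation}
These inequalities are strict at $s=0$. On $[0,s_1]$ equation \eqref{eqw} and $w'=p/\Delta$ give
\begin{equation}\label{eqZ}
Z'=\frac{2ib^2}{\Delta}Z+LZ+O\big(|Z|^3/\de^2\big)\,,\qquad LZ=-\frac{b'}{b}\overline Z+\frac{\im Z}{b^2}\,.
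\end{equation}
The first term does not change $|Z|$, and the other two are $O(|Z|)$. Hence
\begin{equation*}
|Z|^2=j\de^3\big(1+O(s)\big)\,.
\end{equation*}
Then \eqref{eqDelta} becomes
\begin{equation}\label{eqDeltaApprox}
\Delta''=4b^2-2+O(\de)\,.
\end{equation}
Since $b=1+O(\ep+s)$, it follows that $\Delta=\de^2+s^2+O\big(s^2(\ep+s)\big)$. Together with the lower bound for $\Delta$ in \eqref{eqBootstrap} and $E=b^2|Z|^2(1+O(\de^2))$, this yields
\begin{equation*}
-\frac{bE}{\Delta^2}=-\frac{j\de^3}{(\de^2+s^2)^2}\big(1+O(\ep+s)\big)=\kappa'(s)\big(1+O(\ep+s)\big)\,.
\end{equation*}
We have $\int_0^1|\kappa'|(\ep+s)\dd s=O(\ep)$. Moreover $\kappa(0)=\pi j/4$, so $b'(0)=\mu+\kappa(0)$. Integration of \eqref{eqb} therefore gives
\begin{equation*}
b'(s)=\mu+\kappa(s)+\int_0^s\frac{\dd u}{4b(u)^3}+O(\ep)\,.
\end{equation*}
The function $b_\mu$ satisfies the same equation without $\kappa$ and without the error. As $\int_0^1\kappa\,\dd s=O(\de)$, Gronwall's inequality proves the estimate for $b$, and then the one for $b'$ follows. By \eqref{eqDeltaApprox} we get $\Delta''=\Delta_\mu''+O(\ep)$, which gives the estimates for $\Delta$ and $\Delta'$.

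Finally $0\leq\kappa\leq\pi j/4\leq1$. In view of \eqref{eqBounds}, the estimates just proved make all inequalities in \eqref{eqBootstrap} strict on $[0,s_1]$ when $\ep$ is small. They also keep the solution in a compact subset of the domain of \eqref{eqSystem}. Hence $s_1=1$.
\end{proof}

On $[1/2,1]$ we have $\kappa=O(\de^3)$ and $b''=1/(4b^3)+O(\de^3)>0$. So $b'$ has exactly one zero $s(y)=s_{\mu^+}+O(\ep)$ in this interval. We call it the {\em midpoint}, and we put
\begin{equation*}
P(y)=(b,\Delta',Z)\big|_{s=s(y)}\,,\qquad\Theta(y)=\int_0^{s(y)}\frac{2b^2}{\Delta}\dd s\,.
\end{equation*}
Both depend continuously on $y$. The triple $P(y)$ determines the whole state at the midpoint. Indeed $b'=0$ there, and then $\partial\cH/\partial\Delta=-1/(4b^4)+E/\Delta^2$ is negative for $\Delta\geq1/40$ and small $Z$, so \eqref{eqConstraint} determines $\Delta$.

To describe the last component of $P(y)$, consider the linearization of \eqref{eqZ} on the background $(b_\mu,\Delta_\mu)$,
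\begin{equation}\label{eqLinear}
Z'=\frac{2ib_\mu^2}{\Delta_\mu}Z+L_\mu Z\,,\qquad 0<s\leq s_\mu\,,
\end{equation}
where $L_\mu$ is obtained from $L$ by replacing $b$ with $b_\mu$. Put $\alpha_\mu(s)=\int_s^{s_\mu}2b_\mu^2/\Delta_\mu$. Then $Y=e^{i\alpha_\mu}Z$ solves
\begin{equation*}
Y'=e^{i\alpha_\mu}L_\mu\big(e^{-i\alpha_\mu}Y\big)\,.
\end{equation*}
This is a real-linear equation on $\bbC$ with bounded, trace-free coefficients. Hence $Y$ has a limit at $s=0$, and $Y(s_\mu)=B_\mu Y(0)$ for a real-linear map $B_\mu$ of determinant $1$. By dominated convergence $B_\mu$ is continuous in $\mu$.

\begin{theorem}\label{thmPassage}
As $\ep\to0$ one has $\de\,\Theta(y)=\pi+o(1)$, and the components of $P(y)$ satisfy
\begin{gather*}
b=\beta(\mu^+)+O(\ep)\,,\qquad\Delta'=\gamma(\mu^+)+O(\ep)\,,\\
Z=\sqrt{j\de^3}\,\Big(B_{\mu^+}e^{i(\varphi+\Theta(y))}+o(1)\Big)\,.
\end{gather*}
\end{theorem}

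\begin{proof}
The formulas for $b$ and $\Delta'$ follow from Lemma \ref{lemBackground}. Its proof also shows that $b^2/\Delta=(1+O(\ep+s))/(\de^2+s^2)$. Hence $\de\,\Theta=\pi+O(\ep)+O(\de\log(1/\de))$.

Put $\alpha(s)=\int_s^{s(y)}2b^2/\Delta$ and $Y=(j\de^3)^{-1/2}e^{i\alpha}Z$. Then $Y(0)=e^{i(\varphi+\Theta)}$, and \eqref{eqZ} becomes
\begin{equation*}
Y'=e^{i\alpha}L\big(e^{-i\alpha}Y\big)+O(\de)\,.
\end{equation*}
The coefficients are uniformly bounded. By Lemma \ref{lemBackground}, on each interval $[s_0,1]$ with $s_0>0$ the functions $b$, $b'$ and $\alpha$ converge uniformly to $b_{\mu^+}$, $b'_{\mu^+}$ and $\alpha_{\mu^+}$. So the coefficients converge in $L^1(0,1)$ to those of the equation which defines $B_{\mu^+}$. Gronwall's inequality gives $Y(s(y))=B_{\mu^+}Y(0)+o(1)$. Since $\alpha(s(y))=0$, this is the claim.
\end{proof}

\section{Scattering between two bounces}\label{secScattering}
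We now study the linearized wave on the symmetric solution \eqref{eqTaub}. Write $B=B_{\mu_\ast}$ and
\begin{equation*}
A=B^{-1}RB\,.
\end{equation*}
This map relates the wave leaving one bounce to the time reverse of the wave entering the next. It is real-linear with determinant $-1$. The aim of this section is to show that it does not preserve the amplitude.

\begin{lemma}\label{lemScattering}
The map $A$ is not an isometry of $\bbC$.
\end{lemma}

\begin{proof}
The eigenvectors of $A$ are $B^{-1}i$ and $B^{-1}1$, with eigenvalues $1$ and $-1$. We must show that they are not orthogonal.

{\em Step 1: reduction.} Put $x=s/s_\ast-1\in(-1,1)$. Then $b^2=(1+3x^2)/4$ and $\Delta=3(1-x^2)^2/16$. In terms of $w$, equation \eqref{eqLinear} reads $\Delta(\Delta w')'+(4b^4-2\Delta)w=0$. With
\begin{equation*}
\tau=\int_0^x\frac{\dd u}{(1-u^2)^2}\,,\qquad\Delta\frac{\dd}{\dd s}=\frac{\sqrt3}8\,\partial_\tau\,,
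\end{equation*}
it becomes
\begin{equation*}
\partial_\tau^2w+qw=0\,,\qquad q=\tfrac{64}3(4b^4-2\Delta)=40x^4+48x^2-\tfrac83\,.
\end{equation*}
Let $w_1,w_2$ be the solutions with $(w,\partial_\tau w)=(1,0)$ and $(0,1)$ at $\tau=0$, and put
\begin{equation*}
W=\partial_\tau w_1\,\partial_\tau w_2+q\,w_1w_2\,.
\end{equation*}
At $x=0$ the corresponding variable $Z_1$ is imaginary and $Z_2$ is real. So the scalar product of the two eigenvectors is a non-zero multiple of the limit of
\begin{equation*}
\re\big(Z_1\overline{Z_2}\big)=p_1p_2/b^2+4b^2w_1w_2
\end{equation*}
as $x\to-1$. There $b\to1$ and $\Delta\to0$, while $p_l$ and $w_l$ stay bounded. Hence this limit equals that of $3W/64$. As $W$ is odd in $x$, it suffices to prove that $W$ does not tend to $0$ as $x\to1$. We will use
\begin{equation}\label{eqW}
W|_{x=0}=0\,,\qquad\partial_\tau W=(\partial_\tau q)\,w_1w_2\,.
\end{equation}

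{\em Step 2: the interval $0\leq x\leq1/2$.} Here $\tau\leq\frac13+\frac14\log3<0.61$. From $\tau\geq x+\frac23x^3$ we get $q\leq\tilde q=48\tau^2-\frac83$. The polynomials
\begin{equation*}
v_1=1+\tfrac43\tau^2-5\tau^4\,,\qquad v_2=\tau\big(1+\tfrac49\tau^2-\tfrac52\tau^4\big)
\end{equation*}
are positive on $(0,0.61]$ and satisfy
\begin{align*}
\partial_\tau^2v_1+\tilde qv_1&=-\tau^2\big(\tfrac{140}9-\tfrac{232}3\tau^2+240\tau^4\big)\leq0\,,\\
\partial_\tau^2v_2+\tilde qv_2&=-\tau^3\big(\tfrac{86}{27}-28\tau^2+120\tau^4\big)\leq0\,,
\end{align*}
since both brackets have negative discriminant as polynomials in $\tau^2$. Thus $v_l\,\partial_\tau w_l-w_l\,\partial_\tau v_l$, which vanishes at $0$, is non-decreasing as long as $w_l\geq0$. It follows that $w_l\geq v_l$ on the whole interval.

The functions $v_1$ and $v_2/\tau$ are concave in $\tau^2$. They equal $1$ at $\tau=0$ and exceed $1$ at $\tau=0.4$. Hence $v_1v_2\geq\tau$ on $[0,0.4]$. At $\tau=0.61$ they exceed $0.803$ and $0.819$, so $v_1v_2>0.4$ there. Since $v_1v_2$ is log-concave in $\tau^2$, we get $v_1v_2\geq0.4$ on $[0.4,0.61]$. Altogether
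\begin{equation*}
w_1w_2\geq\min\{x,\tfrac25\}\geq\tfrac45x\qquad\text{for }0\leq x\leq\tfrac12\,.
\end{equation*}
By \eqref{eqW},
\begin{equation*}
W|_{x=1/2}\geq\tfrac45\int_0^{1/2}(96x+160x^3)\,x\,\dd x=4\,.
\end{equation*}

{\em Step 3: the interval $1/2\leq x<1$.} Here $q$ increases from $71/6$ to $256/3$. Put $S=\sqrt{W^2+q}$. Since the Wronskian of $w_1$ and $w_2$ is $1$,
\begin{equation*}
S^2=\big((\partial_\tau w_1)^2+qw_1^2\big)\big((\partial_\tau w_2)^2+qw_2^2\big)\,.
\end{equation*}
The Cauchy--Schwarz inequality gives $S\geq\partial_\tau w_1\,\partial_\tau w_2-qw_1w_2=W-2qw_1w_2$. As $q=(S-W)(S+W)$, this means $2w_1w_2(S+W)\geq-1$. By \eqref{eqW},
\begin{equation*}
\partial_\tau(W+S)=\frac{\partial_\tau q}{2S}\big(2w_1w_2(S+W)+1\big)\geq0\,.
\end{equation*}
Therefore $W+S\geq4+\sqrt{16+71/6}>9.27$ on the whole interval. If $W$ tended to $0$, then $W+S$ would tend to $16/\sqrt3<9.24$, a contradiction.
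\end{proof}

\begin{lemma}\label{lemK}
The map $K:\bbR^2\to\bbC$, $K(\psi^+,\psi^-)=Ae^{i\psi^+}-e^{i\psi^-}$, has a zero $(\psi_\ast^+,\psi_\ast^-)$ at which it is a local diffeomorphism.
\end{lemma}

\begin{proof}
By Lemma \ref{lemScattering} the singular values of $A$ are $\ell$ and $1/\ell$ for some $\ell>1$. So $\psi\mapsto|Ae^{i\psi}|^2$ is a sinusoid with range $[\ell^{-2},\ell^2]$. It takes the value $1$ with non-zero derivative at some $\psi_\ast^+$. Choose $\psi_\ast^-$ with $e^{i\psi_\ast^-}=Ae^{i\psi_\ast^+}$. There $\partial K/\partial\psi^-$ is a unit vector tangent to the unit circle, and $\partial K/\partial\psi^+$ is transverse to it.
\end{proof}

\section{Universes with prescribed bounces}\label{secChains}
In this section we join infinitely many bounces into one solution. Let $\cR(b,\Delta',Z)=(b,-\Delta',RZ)$ denote time reversal at a midpoint.

\begin{definition}
A {\em chain} is a sequence of bounces $(y_n)_{n\in\bbZ}$ such that
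\begin{equation}\label{eqMatching}
P(y_n)=\cR\,P(\bar y_{n+1})\qquad\text{for all }n\in\bbZ\,.
\end{equation}
\end{definition}

Condition \eqref{eqMatching} says that the forward evolution of $y_n$ and the backward evolution of $y_{n+1}$ reach the same state at their midpoints. A chain therefore defines a solution of \eqref{eqSystem} and \eqref{eqConstraint} for all $s\in\bbR$. Since $a_1$ is bounded above, $t$ also ranges over $\bbR$, and we obtain a real analytic metric \eqref{eqMetric}.

\begin{remark}\label{remRecover}
The solution determines the chain up to a shift of the index. Indeed, by Lemma \ref{lemBackground} and \eqref{eqBounds}, we have $\Delta'\neq0$ at distance $0<|s|\leq1/2$ from a bounce, and $\Delta\geq1/40$ from there to the adjacent midpoint. So the bounces occur exactly at the critical points of $\Delta$ with $\Delta<1/40$.
\end{remark}

\begin{theorem}\label{thmChains}
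There is $\eta>0$ such that the following holds for all sufficiently large $N$ and all $Q$ with $Q^2\leq1/N$. For every sequence of integers $(m_n)_{n\in\bbZ}$ with
\begin{equation*}
m_n\geq N\,,\qquad|m_{n+1}/m_n-1|\leq\eta\,,
\end{equation*}
there is a chain with $m_n\de_n=1+o(1)$. The error tends to $0$ as $N\to\infty$, uniformly in $n$, in the sequence and in $Q$.
\end{theorem}

\begin{proof}
Consider any sequence of bounces $y_n=(\de_n,\mu_n^+,\mu_n^-,\varphi_n)$ with $|m_n\de_n-1|\leq\eta$. Write $\Theta_n^+=\Theta(y_n)$ and $\Theta_n^-=\Theta(\bar y_n)$, and denote the components of $P(y)$ by $b(y)$, $\Delta'(y)$ and $Z(y)$. Define
\begin{align*}
u_n&=G(\mu_n^+,\mu_{n+1}^-)-\big(b(y_n)-b(\bar y_{n+1}),\ \Delta'(y_n)+\Delta'(\bar y_{n+1})\big)\,,\\
v_n&=K(\varphi_n+\Theta_n^+,\ \pi-\varphi_{n+1}+\Theta_{n+1}^-)
-\frac{B^{-1}\big(RZ(y_n)-Z(\bar y_{n+1})\big)}{(j_{n+1}\de_{n+1}^3)^{1/2}}\,.
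\end{align*}
These are continuous functions of $y_n$ and $y_{n+1}$, and \eqref{eqMatching} is equivalent to
\begin{equation}\label{eqMatching2}
G(\mu_n^+,\mu_{n+1}^-)=u_n\,,\qquad K(\varphi_n+\Theta_n^+,\ \pi-\varphi_{n+1}+\Theta_{n+1}^-)=v_n\,.
\end{equation}
Theorem \ref{thmPassage} gives $u_n=O(1/N)$. The ratio $j_n\de_n^3/(j_{n+1}\de_{n+1}^3)$ is $1+O(\eta)$, and $B_\mu$ is continuous in $\mu$. So the same theorem gives $|v_n|\leq\omega(\eta)+o(1)$, where $\omega(\eta)\to0$ as $\eta\to0$ and $\omega$ does not depend on $N$.

By Lemma \ref{lemK}, the map $K$ has a continuous local inverse $K^{-1}$ on a disc around $0$, with values in the square $|\psi^\pm-\psi_\ast^\pm|\leq1$. We fix $\eta$ so small that $\omega(\eta)$ is less than half the radius of this disc.

We now treat the phases $\psi_n^\pm$ as additional unknowns, and $\varphi_n$ as a real number. With $\xi_n=m_n\de_n$, let $\mathcal D$ be the set of sequences $(\xi_n,\mu_n^\pm,\psi_n^\pm,\varphi_n)_{n\in\bbZ}$ such that
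\begin{equation*}
|\xi_n-1|\leq\eta\,,\qquad\mu_n^\pm\in J\,,\qquad|\psi_n^\pm-\psi_\ast^\pm|\leq1\,,\qquad|\varphi_n|\leq|\psi_\ast^+|+1+\overline\Theta_n\,.
\end{equation*}
Here $\overline\Theta_n$ is the maximum of $\Theta$ over the bounces with $|m_n\de-1|\leq\eta$. In the product topology $\mathcal D$ is compact and convex. Define a map on $\mathcal D$ by the simultaneous substitutions
\begin{align*}
\xi_n&\mapsto\frac{\de_n}{2\pi}\big(\Theta_n^++\Theta_n^-+\pi-\psi_n^+-\psi_n^-\big)\,,&
(\mu_n^+,\mu_{n+1}^-)&\mapsto G^{-1}(u_n)\,,\\
\varphi_n&\mapsto\psi_n^+-\Theta_n^+\,,&
(\psi_n^+,\psi_{n+1}^-)&\mapsto K^{-1}(v_n)\,.
\end{align*}
By Theorem \ref{thmPassage} the new value of $\xi_n$ is $1+o(1)$. The new values of $\mu_n^\pm$ are $\mu_\ast+O(1/N)$, and $v_n$ lies in the domain of $K^{-1}$. So for large $N$ the map sends $\mathcal D$ into itself. It is continuous, since each new coordinate is a continuous function of finitely many old ones. By the Schauder--Tychonoff theorem it has a fixed point.

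At a fixed point $\varphi_n+\Theta_n^+=\psi_n^+$. The equation for $\xi_n=m_n\de_n$ says that $\Theta_n^++\Theta_n^-+\pi-\psi_n^+-\psi_n^-=2\pi m_n$. Therefore
\begin{equation*}
\pi-\varphi_n+\Theta_n^-=\psi_n^-+2\pi m_n\,.
\end{equation*}
As $K$ is $2\pi$-periodic in each argument, the remaining two fixed point equations are exactly \eqref{eqMatching2}. So $(y_n)$ is a chain, and $m_n\de_n=\xi_n=1+o(1)$.
\end{proof}

We apply this with two values of $m_n$, namely $N$ and $N'=\lfloor(1+\eta)N\rfloor$. For large $N$ the intervals
\begin{equation*}
I_0=\{\de:|N\de-1|\leq\eta/4\}\,,\qquad I_1=\{\de:|N'\de-1|\leq\eta/4\}
\end{equation*}
are disjoint. Let $X$ be the set of all chains with $\de_n\in I_0\cup I_1$ for every $n$, with the product topology, and let $T:X\to X$ be the shift of the index. The {\em code} of a chain is the sequence $(c_n)\in\{0,1\}^\bbZ$ defined by $\de_n\in I_{c_n}$.

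\begin{theorem}\label{thmShift}
For large $N$ and $Q^2\leq1/N$ the following holds:
\begin{enumerate}
\item[a.] $X$ is a compact metrizable space, and the code is a continuous surjection onto $\{0,1\}^\bbZ$ which intertwines $T$ with the shift.
\item[b.] At every midpoint of every chain in $X$, the induced metric and second fundamental form are within $O(1/N)$ of $d_\ast$.
\item[c.] The metric of every chain in $X$ is geodesically complete and has bounded curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
The bounces with $\de\in I_0\cup I_1$ form a compact set, and \eqref{eqMatching} is a closed condition. So $X$ is compact. The code is continuous because $I_0$ and $I_1$ are disjoint, and it is surjective by Theorem \ref{thmChains}. This proves a.

For any chain in $X$, Theorem \ref{thmPassage} and \eqref{eqMatching} give $G(\mu_n^+,\mu_{n+1}^-)=O(1/N)$. Hence $\mu_n^\pm=\mu_\ast+O(1/N)$, and Lemma \ref{lemBackground} shows that the state at each midpoint is within $O(1/N)$ of that of \eqref{eqTaub} at $s_\ast$. This proves b. Since the data are left-invariant, the estimate holds in every $\mathrm{C}^l$ norm.

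By Lemma \ref{lemBackground} the variables $(b,b',\Delta,\Delta',w,p)$ stay for all times in a compact subset of $\{b>0,\Delta>0\}$. So the curvature is bounded in the orthonormal frame of \eqref{eqMetric}, and the $a_i$ are bounded away from zero. Lemma \ref{lemGeneral} completes the proof of c.
\end{proof}

\section{Classical observables for closed universes}\label{secObservables}
In this section we return to the question of separability. We treat pure gravity first, and then gravity coupled to the Faraday tensor.

\subsection{Pure gravity}
The passage from one midpoint to the next is a change of Cauchy surface, hence a gauge transformation. By Theorem \ref{thmShift} it also acts as a shift on arbitrary binary sequences. An observable has to be invariant under this shift, and this is what prevents it from separating.

\begin{theorem}\label{thmMain}
Let $\cU\subseteq\cP$ be any neighbourhood of the datum $d_\ast$ in \eqref{eqDstar}. There are a compact set $\cX\subseteq\cU$ and a Borel probability measure $\lambda$ with support $\cX$ such that:
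\begin{enumerate}
\item[a.] The maximal development of each $d\in\cX$ is real analytic and geodesically complete, and it has bounded curvature.
\item[b.] Each gauge class meets $\cX$ in a countable set of measure zero. In particular $\cX$ meets a continuum of gauge classes.
\item[c.] Every Borel observable on $\cU$ is constant $\lambda$-almost everywhere, and every continuous observable on $\cU$ is constant on $\cX$.
\end{enumerate}
Consequently, no family of continuous observables and no countable family of Borel observables is separating on $\cU$.
\end{theorem}

\begin{proof}
Take $Q=0$. To a chain in $X$ associate the datum induced at the midpoint following $y_0$. This defines a continuous map $D:X\to\cP$, which is injective by Remark \ref{remRecover}. By Theorem \ref{thmShift}, $D(X)\subseteq\cU$ for large $N$. The spacetime of a chain is globally hyperbolic and geodesically complete, so it is the maximal development of the data on any of its slices. Hence statement a holds on $D(X)$, and $D(Tz)$ is gauge equivalent to $D(z)$ for every $z\in X$.

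Consider the $T$-invariant Borel probability measures on $X$ whose image under the code is the Bernoulli measure with weights $(\frac12,\frac12)$. They form a compact convex set. It is non-empty, because the code is a continuous surjection: take any lift of the Bernoulli measure and a weak limit point of its averages along $T$. Let $\lambda_0$ be an extreme point of this set. If $X$ had an invariant subset of measure strictly between $0$ and $1$, the two normalized restrictions of $\lambda_0$ would project to invariant measures absolutely continuous with respect to the Bernoulli measure. By ergodicity of the latter both would equal it, contradicting extremality. So $\lambda_0$ is ergodic. It has no atoms, because its image has none. Put $\lambda=D_\ast\lambda_0$ and let $\cX\subseteq D(X)$ be its support.

By Lemma \ref{lemGeneral} and Remark \ref{remRecover}, only countably many chains have a spacetime isometric to a given one. So each gauge class meets $\cX$ in a countable set, which is null. The set $\cX$ is compact and uncountable, hence it has the cardinality of the continuum. This proves b.

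If $\cO$ is a Borel observable, then $\cO\circ D$ is a $T$-invariant Borel function, and by ergodicity it is constant almost everywhere. If $\cO$ is continuous, it is therefore constant on $\cX$. This proves c.

Finally, countably many Borel observables are simultaneously constant on a set of full measure. By b, this set and $\cX$ itself contain inequivalent data.
\end{proof}

\begin{remark}
The proof uses only the invariance of an observable under time evolution, and it produces spacetimes which are not isometric in any way. So the theorem is unchanged if one requires gauge transformations to preserve orientations or to be isotopic to the identity. It also excludes any Borel gauge fixing on $\cU$, since a Borel map selecting one datum in each class would yield a countable separating family. The same statements hold on $\Gamma\backslash\bbS^3$ for every finite subgroup $\Gamma\subset\mathrm{SU}(2)$, because our data descend to this quotient and isometries lift to universal covers.
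\end{remark}

\begin{remark}
The return map from one midpoint to the next has topological entropy at least $\log2$ on $D(X)$. By Poincar\'e's recurrence theorem, $\lambda$-almost every universe comes back arbitrarily close to its initial datum infinitely often, although its sequence of bounces is not periodic. The sign of $\Lambda$ is essential for this. For a vacuum metric \eqref{eqMetric} with arbitrary $\Lambda$, the mean curvature satisfies $\frac{\dd}{\dd t}\sum_iH_i=\Lambda-\sum_iH_i^2$, so it is monotone when $\Lambda\leq0$.
\end{remark}

\subsection{Gravity coupled to the Faraday tensor}\label{secMaxwell}
A vacuum spacetime solves the equations of gravity coupled to Maxwell $k$-forms, with vanishing field strength. Theorem \ref{thmMain} therefore shows that, for $\Lambda>0$, the separability proved in \cite{Ben16} does not extend to the coupled theory in any degree. We conclude by showing that for ordinary electromagnetism this is not due to the vanishing of the field. The equations are
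\begin{equation*}
\mathrm{Ric}_{ab}=g_{ab}+2F_{ac}F_b{}^c-\tfrac12g_{ab}F_{cd}F^{cd}\,,\qquad\dd F=0\,,\qquad\dd\ast F=0\,.
\end{equation*}
Initial data now include the electric and magnetic fields, and gauge equivalence means that the developments are related by an isometry preserving $F$.

\begin{theorem}
Every neighbourhood of $(d_\ast,F=0)$ in the phase space of the Einstein--Maxwell equations carries a Borel probability measure, supported on data with nowhere vanishing $F$, for which every gauge class is null and every Borel observable is almost everywhere constant.
\end{theorem}

\begin{proof}
For a metric \eqref{eqMetric} and $Q>0$ put
\begin{equation*}
F=Q\big(b^{-2}\cos\vartheta\;\dd s\wedge\sigma_1+\sin\vartheta\;\sigma_2\wedge\sigma_3\big)\,,\qquad\vartheta'=-b^{-2}\,.
\end{equation*}
This form is closed. So is $\ast F$, which has the same expression with $\vartheta$ shifted by $\pm\pi/2$. With $\rho=Q^2/b^4$, the field adds $-\rho$, $\rho$, $\rho$ to the right-hand sides of the three evolution equations in \eqref{eqEinstein}, and $\rho$ to that of the constraint. These terms cancel in the three combinations which form \eqref{eqSystem}, and the constraint becomes \eqref{eqConstraint}. Hence each chain, together with the value of $\vartheta$ at the midpoint following $y_0$, defines a solution of the Einstein--Maxwell equations.

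Take $N$ large and $0<Q^2\leq1/N$, so that all the resulting data lie in the given neighbourhood. The passage to the next midpoint is a homeomorphism of the compact space $X\times\bbR/2\pi\bbZ$ which covers $T$. As in the proof of Theorem \ref{thmMain}, it has an ergodic invariant probability measure which projects to the Bernoulli measure. Every Borel observable is almost everywhere constant for this measure. By Lemma \ref{lemGeneral} and Remark \ref{remRecover}, a gauge class involves only countably many codes, so it is null.
\end{proof}

\begin{thebibliography}{DHKN15}

\bibitem[AA90]{AA90} S.~Aubry and G.~Abramovici, {\em Chaotic trajectories in the standard map. The concept of anti-integrability}, Physica D {\bf 43} (1990) 199.

\bibitem[Ben16]{Ben16} M.~Benini, {\em Optimal space of linear classical observables for Maxwell $k$-forms via spacelike and timelike compact de Rham cohomologies}, J. Math. Phys. {\bf 57} (2016) 053502.

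\bibitem[Ber61]{Ber61} P.~G.~Bergmann, {\em Observables in general relativity}, Rev. Mod. Phys. {\bf 33} (1961) 510.

\bibitem[BFR19]{BFR19} R.~Brunetti, K.~Fredenhagen and P.~L.~Ribeiro, {\em Algebraic structure of classical field theory: kinematics and linearized dynamics for real scalar fields}, Commun. Math. Phys. {\bf 368} (2019) 519.

\bibitem[CBG69]{CBG69} Y.~Choquet-Bruhat and R.~Geroch, {\em Global aspects of the Cauchy problem in general relativity}, Commun. Math. Phys. {\bf 14} (1969) 329.

\bibitem[CS95]{CS95} R.~Cushman and J.~\'Sniatycki, {\em Local integrability of the mixmaster model}, Rep. Math. Phys. {\bf 36} (1995) 75.

\bibitem[DHKN15]{DHKN15} B.~Dittrich, P.~A.~H\"ohn, T.~A.~Koslowski and M.~I.~Nelson, {\em Chaos, Dirac observables and constraint quantization}, arXiv:1508.01947.

\bibitem[FH13]{FH13} C.~J.~Fewster and D.~S.~Hunt, {\em Quantization of linearized gravity in cosmological vacuum spacetimes}, Rev. Math. Phys. {\bf 25} (2013) 1330003.

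\bibitem[GP09]{GP09} J.~B.~Griffiths and J.~Podolsk\'y, {\em Exact space-times in Einstein's general relativity}, Cambridge University Press, 2009.

\bibitem[GR94]{GR94} C.~Grotta Ragazzo, {\em Nonintegrability of some Hamiltonian systems, scattering and analytic continuation}, Commun. Math. Phys. {\bf 166} (1994) 255.

\bibitem[IM82]{IM82} J.~Isenberg and J.~E.~Marsden, {\em A slice theorem for the space of solutions of Einstein's equations}, Phys. Rep. {\bf 89} (1982) 179.

\bibitem[Kha15]{Kha15} I.~Khavkine, {\em Local and gauge invariant observables in gravity}, Class. Quantum Grav. {\bf 32} (2015) 185019.

\bibitem[Ler91]{Ler91} L.~M.~Lerman, {\em Hamiltonian systems with loops of a separatrix of a saddle-center}, Selecta Math. Soviet. {\bf 10} (1991) 297.

\bibitem[MHO92]{MHO92} A.~Mielke, P.~Holmes and O.~O'Reilly, {\em Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center}, J. Dynam. Differential Equations {\bf 4} (1992) 95.

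\bibitem[Mil76]{Mil76} J.~Milnor, {\em Curvatures of left invariant metrics on Lie groups}, Adv. Math. {\bf 21} (1976) 293.

\bibitem[NR67]{NR67} A.~Nijenhuis and R.~W.~Richardson, {\em Deformations of homomorphisms of Lie groups and Lie algebras}, Bull. Amer. Math. Soc. {\bf 73} (1967) 175.

\bibitem[OOST02]{OOST02} H.~P.~de Oliveira, A.~M.~Ozorio de Almeida, I.~Dami\~ao Soares and E.~V.~Tonini, {\em Homoclinic chaos in the dynamics of a general Bianchi type-IX model}, Phys. Rev. D {\bf 65} (2002) 083511.

\bibitem[Pag84]{Pag84} D.~N.~Page, {\em A fractal set of perpetually bouncing universes?}, Class. Quantum Grav. {\bf 1} (1984) 417.

\bibitem[PSC23]{PSC23} A.~Panagiotopoulos, G.~Sparling and M.~Christodoulou, {\em Incompleteness theorems for observables in general relativity}, Phys. Rev. Lett. {\bf 131} (2023) 171402.

\bibitem[Rin09]{Rin09} H.~Ringstr\"om, {\em The Cauchy problem in general relativity}, European Mathematical Society, 2009.

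\bibitem[Tip79]{Tip79} F.~J.~Tipler, {\em General relativity, thermodynamics, and the Poincar\'e cycle}, Nature {\bf 280} (1979) 203.

\bibitem[Tor93]{Tor93} C.~G.~Torre, {\em Gravitational observables and local symmetries}, Phys. Rev. D {\bf 48} (1993) R2373.

\end{thebibliography}

\end{document}
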